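\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}
\newcommand{\impli}{\Rightarrow}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{The Orlicz-Thomas property in injective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of functionals on a Banach space $X$ has the Orlicz-Thomas (OT) property if it suffices for testing the countable additivity of $X$-valued maps on $\sigma$-algebras. Okada, Rodr\'{i}guez and S\'{a}nchez-P\'{e}rez proved that every such subset of $\ell_\infty^*$ contains a copy of the basis of $\ell_1(\cc)$. We obtain the sharp form of this theorem for every infinite-dimensional injective space $X$. Let $r(X)$ be the least number of functionals needed to test weak convergence of bounded sequences in $X$. Then all OT sets contain a copy of the basis of $\ell_1(\tau)$ if and only if either $\tau<r(X)$, or $\tau=r(X)$ and $\tau$ has uncountable cofinality. We have $r(\ell_\infty(\kappa))=\kappa^\omega$. In general, if $\kappa$ is the least cardinal such that $X$ embeds into $\ell_\infty(\kappa)$, then $\kappa\leq r(X)\leq\kappa^\omega$, and it is independent of ZFC whether the second inequality is always an equality. We also characterize the OT property in arbitrary Banach spaces, and the separability of $L_1(\nu)$ for vector measures $\nu$ with separable range.
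\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space and let $\Sigma$ be a $\sigma$-algebra. We write ${\rm ca}(\Sigma,X)$ for the countably additive maps from $\Sigma$ to $X$, and ${\rm ca}(\Sigma)$ for the real-valued ones. By the Orlicz-Pettis theorem, membership in ${\rm ca}(\Sigma,X)$ can be decided by composing with the elements of the dual $X^*$. Often a much smaller set of functionals will do. The next notion originates in the work of Thomas \cite{tho}; we take the terminology from \cite{ors}.

\begin{definition}
A set $W\sub X^*$ has the {\em Orlicz-Thomas (OT) property}, or is an {\em OT set}, if for each $\sigma$-algebra $\Sigma$, every map $\nu:\Sigma\to X$ satisfying $\{x^*\circ\nu:x^*\in W\}\sub{\rm ca}(\Sigma)$ belongs to ${\rm ca}(\Sigma,X)$.
\end{definition}

OT sets are total, that is, they separate the points of $X$ \cite[Proposition~3.1]{ors}. Diestel and Faires \cite{die-fai} showed that the converse holds exactly when $X$ has no subspace isomorphic to $\ell_\infty$. In $\ell_\infty$ itself, OT sets have to be large \cite[Theorem~3.15]{ors}:

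\begin{theorem}[Okada-Rodr\'{i}guez-S\'{a}nchez-P\'{e}rez]\label{theorem:ORS}
Every OT subset of $\ell_\infty^*$ contains a set equivalent to the canonical basis of $\ell_1(\cc)$, where $\cc=2^\omega$.
\end{theorem}

This condition is not sufficient, even for total sets \cite[Example~3.19]{ors}. The OT property has since been applied to multimeasures \cite{rod-multi}, but we know of no strengthening of Theorem~\ref{theorem:ORS}. Our purpose is to find its optimal version for the whole class of injective Banach spaces, and to turn it into a necessary and sufficient condition. Two cardinals will be involved. The first, $e(X)$, is the least infinite $\kappa$ such that $X$ is isomorphic to a subspace of $\ell_\infty(\kappa)$. The second, $r(X)$, is the least cardinality of a {\em Rainwater set}, that is, a set $R\sub X^*$ such that every bounded sequence in $X$ tending to $0$ pointwise on $R$ is weakly null.

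Section~\ref{section:preliminaries} fixes the notation and recalls the known results that we use.

Section~\ref{section:OT} deals with the OT property. We first observe that a total set has it if and only if its restriction to every copy of $\ell_\infty$ satisfies the conclusion of Theorem~\ref{theorem:ORS} (Theorem~\ref{theorem:characterization}). The main result of the paper is Theorem~\ref{theorem:main}. For an infinite-dimensional injective space $X$, it says that the linear span of any OT set contains a copy of the basis of $\ell_1(r(X))$ spanning a complemented subspace of $X^*$, and it lists exactly the cardinals $\tau$ for which a copy of the basis of $\ell_1(\tau)$ can always be found in the OT set itself. For $X=\ell_\infty(\kappa)$ these are the cardinals $\tau\leq\kappa^\omega$, so Theorem~\ref{theorem:ORS} is the case $\kappa=\omega$. Under the generalized continuum hypothesis (GCH) they are, for every $X$, the cardinals $\tau\leq e(X)^\omega$; but this formula cannot be proved in ZFC (Theorem~\ref{theorem:value}).

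The proof of Theorem~\ref{theorem:ORS} in \cite{ors} rests on almost disjoint families. Here we also have to handle spaces such as $L_\infty(\mu)$ for a finite measure $\mu$, which contain no copy of $\ell_\infty(\omega_1)$ although $r(L_\infty(\mu))$ can be arbitrarily large. The new tool is Proposition~\ref{proposition:key}, where a martingale argument converts information about null sets into an inequality of Simons' type.

Section~\ref{section:L1} concerns the other main result of \cite{ors}: an order continuous Banach lattice with a countable positively norming set is separable if its dual is order continuous. We replace the assumption on the dual by a necessary and sufficient one, and allow larger positively norming sets (Theorem~\ref{theorem:lattice}).

\section{Terminology and preliminaries}\label{section:preliminaries}

We write $|S|$ for the cardinality of a set, $\cf(\kappa)$ for the cofinality of a cardinal and $\dens$ for the density character. Recall that $\cf(\kappa^\omega)>\omega$ for infinite $\kappa$, and that Hausdorff's formula gives $\kappa^\omega=\max\{\kappa,\cc\}$ for $\omega\leq\kappa<\cc^{+\omega}$. We need the following case of the free set theorem \cite{haj}.

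\begin{theorem}[Hajnal]\label{theorem:Hajnal}
Let $S$ be an uncountable set and let $F_i$ be a finite set for each $i\in S$. Then there is $T\sub S$ with $|T|=|S|$ such that $j\notin F_i$ for all distinct $i,j\in T$.
\end{theorem}

\subsection{Banach spaces}

Banach spaces are real, subspaces and sublattices are closed, and operators are linear and bounded. The closed unit ball of $X$ is $B_X$. For $W\sub X^*$ and a subspace $Y\sub X$ we put $W|_Y:=\{x^*|_Y:x^*\in W\}$. If $W$ is an OT set or a Rainwater set, then so is $W|_Y$. An {\em $\ell_1(\tau)$-basis} is a set equivalent to the canonical basis of $\ell_1(\tau)$. We call it {\em complemented} if its closed linear span is complemented in the ambient space.

A Banach space is {\em injective} if it is complemented in every Banach space containing it. Being complemented in some $\ell_\infty(\Gamma)$, an injective space $X$ has the Grothendieck property ($w^*$-null sequences in $X^*$ are weakly null) and the Dunford-Pettis property ($x_n^*(x_n)\to0$ whenever both sequences are weakly null); see \cite[Chapter~VI]{die-uhl}. The next two facts come from \cite[Section~1]{ros-studia}.

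\begin{theorem}[Rosenthal]\label{theorem:Rosenthal}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(i)] If $S:\ell_\infty\to X$ is an operator with $\inf_n\|S(\chi_{\{n\}})\|>0$, then $S$ is an isomorphic embedding on $\ell_\infty(M)$ for some infinite $M\sub\N$.
\item[(ii)] If $X$ is injective and infinite-dimensional, then it has a subspace isomorphic to $\ell_\infty$.
\end{enumerate}
\end{theorem}

\subsection{Spaces of continuous functions}\label{subsection:CK}

Let $K$ be a compact Hausdorff space. We identify $C(K)^*$ with the regular Borel measures on $K$ and denote by $P(K)$ the probabilities among them. If $\{\mu_i:i\in I\}\sub P(K)$ is a maximal family of mutually singular measures, then the Radon-Nikod\'{y}m theorem identifies $C(K)^*$ with the $\ell_1$-sum of the spaces $L_1(\mu_i)$; see the proof of \cite[Proposition~4.3.8]{alb-kal}. A {\em zero set} is a set $u^{-1}(\{0\})$ with $u\in C(K)$. The zero sets generate the {\em Baire} $\sigma$-algebra, on which every finite measure is inner regular with respect to them.

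The space $K$ is an {\em $F$-space} if, for every zero set $Z$, each bounded continuous function on $K\setminus Z$ extends continuously to $K$. Extremally disconnected compacta, in particular the \v{C}ech-Stone compactifications $\beta\Gamma$ of discrete sets, are $F$-spaces, and so is $\beta\N\setminus\N$ \cite[Chapter~14]{gil-jer}.

We say that $(y_n)$ is a sequence of {\em forward convex combinations} of $(x_n)$ if $y_n\in{\rm co}\{x_m:m\geq n\}$ for all $n$. Given $\xi\in C(K)^*$, every bounded sequence in $C(K)$ has forward convex combinations converging $|\xi|$-a.e. This follows from weak compactness and Mazur's theorem in $L_2(|\xi|)$.

\subsection{Rainwater sets}\label{subsection:Rainwater}

Every Rainwater set $R\sub X^*$ has the OT property, by the usual argument for James boundaries (cf. \cite[Section~1]{ors}). Indeed, $R$ is total, so a map $\nu:\Sigma\to X$ with $\{x^*\circ\nu:x^*\in R\}\sub{\rm ca}(\Sigma)$ is bounded and finitely additive, by the Dieudonn\'{e}-Grothendieck theorem \cite[p.~16, Corollary~3]{die-uhl}. Hence $(\nu(A_n))$ is weakly null whenever $A_n\downarrow\emptyset$, and the Orlicz-Pettis theorem applies.

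A set $B\sub B_{X^*}$ is a {\em James boundary} if for each $x\in X$ some $x^*\in B$ satisfies $x^*(x)=\|x\|$. Such sets are Rainwater sets by Simons' theorem \cite{sim}. It follows that
\begin{equation}\label{eqn:upper}
	r(X)\leq e(X)^\omega\quad\text{for every Banach space $X$}.
\end{equation}
To see this, we may assume that $X\sub\ell_\infty(\kappa)$, where $\kappa=e(X)$. If $\mathcal{U}$ is a fixed free ultrafilter on $\N$, then the functionals $x\mapsto\pm\lim_{n\to\mathcal{U}}x(s(n))$, for $s\in\kappa^\N$, form a James boundary.

\section{The Orlicz-Thomas property}\label{section:OT}

\subsection{The OT property in arbitrary Banach spaces}

Combining Theorem~\ref{theorem:ORS} with the argument of Diestel and Faires gives a characterization.

\begin{theorem}\label{theorem:characterization}
Let $X$ be a Banach space. For a total set $W\sub X^*$, the following are equivalent:
\begin{enumerate}
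\item[(i)] $W$ has the OT property.
\item[(ii)] $W|_Y$ contains an $\ell_1(\cc)$-basis for every subspace $Y\sub X$ isomorphic to $\ell_\infty$.
\item[(iii)] $W|_Y$ is not norm-separable for any subspace $Y\sub X$ isomorphic to $\ell_\infty$.
\item[(iv)] No isomorphism $U$ from $\ell_\infty\oplus X$ onto $X$ satisfies $U^*(W)\sub\ell_1\oplus X^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{theorem:ORS} gives (i)$\impli$(ii), and (ii)$\impli$(iii)$\impli$(iv) are clear.

(iv)$\impli$(i): Suppose that $\nu:\Sigma\to X$ is not countably additive although $x^*\circ\nu\in{\rm ca}(\Sigma)$ for all $x^*\in W$. As above, $\nu$ is bounded and finitely additive. There is a disjoint sequence $(A_n)$ in $\Sigma$ such that $\sum_n\nu(A_n)$ does not converge to $\nu(\bigcup_nA_n)$. Since $W$ is total, the series cannot converge to any other vector. After grouping terms, we may thus assume that $\inf_n\|\nu(A_n)\|>0$. The operator $S:\ell_\infty\to X$ determined by $S(\chi_M):=\nu(\bigcup_{n\in M}A_n)$ satisfies $S^*(W)\sub\ell_1$. Theorem~\ref{theorem:Rosenthal}(i) then gives an isomorphic embedding $T:\ell_\infty\to X$ with $T^*(W)\sub\ell_1$. Let $Z$ be a complement of $T(\ell_\infty)$ in $X$. In the decomposition
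$$
	X=T(\ell_\infty(2\N-1))\oplus\big(T(\ell_\infty(2\N))\oplus Z\big)
$$
the second summand is isomorphic to $X$, so (iv) fails.
\end{proof}

For $X=\ell_\infty$, the subspace $\ell_1\oplus\ell_\infty^*$ in (iv) is the one in \cite[Example~3.19]{ors}. So, up to an automorphism of $\ell_\infty$, that example contains every total set without the OT property.

\begin{example}\label{example:notRainwater}
An OT subset of $\ell_\infty^*$ need not be a Rainwater set. Let $Z\sub\ell_\infty$ be a subspace isomorphic to $\ell_1$ and let $W$ consist of $Z^\perp$ and the coordinate functionals. The basis of $Z$ has a coordinatewise convergent subsequence, whose successive differences show that $W$ is not a Rainwater set. Now let $Y\sub\ell_\infty$ be a subspace such that $W|_Y$ is separable, and take a separable subspace $Y_0\sub Y$ which norms $W|_Y$. Every functional vanishing on $Z+Y_0$ vanishes on $Y$, so $Y\sub\overline{Z+Y_0}$ is separable. Hence $W$ has the OT property.
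\end{example}

\subsection{The OT property in injective Banach spaces}

The following is our main result.

\begin{theorem}\label{theorem:main}
Let $X$ be an infinite-dimensional injective Banach space.
\begin{enumerate}
\item[(i)] The least cardinality of an OT subset of $X^*$ is $r(X)$, and
$$
	\max\{\cc,e(X)\}\leq r(X)\leq e(X)^\omega.
$$
\item[(ii)] For an infinite cardinal $\tau$, the following are equivalent:
\begin{enumerate}
\item[(a)] every OT subset of $X^*$ contains an $\ell_1(\tau)$-basis;
\item[(b)] every OT subset of $X^*$ contains a complemented $\ell_1(\tau)$-basis;
\item[(c)] either $\tau<r(X)$, or $\tau=r(X)$ and $\cf(\tau)>\omega$.
\end{enumerate}
\item[(iii)] If $W\sub X^*$ has the OT property, then ${\rm span}(W)$ contains a complemented $\ell_1(r(X))$-basis.
\end{enumerate}
\end{theorem}

The proof does not use Theorem~\ref{theorem:ORS}. It has three ingredients, the first being that an OT set determines which Baire sets are null.

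\begin{lemma}\label{lemma:null}
Let $K$ be a compact $F$-space, let $Q:C(K)\to X$ be an operator and let $W\sub X^*$ be an OT set. If a Baire set $B\sub K$ satisfies $|Q^*w|(B)=0$ for all $w\in W$, then $|Q^*x^*|(B)=0$ for all $x^*\in X^*$.
\end{lemma}
\begin{proof}
By inner regularity we may assume that $B=u^{-1}(\{0\})$, where $u\in C(K)$ and $0\leq u\leq1$. Put $f_n:=u(1-u)^{n-1}$ for $n\in\N=\{1,2,\dots\}$. For each $A\sub\N$, the series $\sum_{n\in A}f_n$ converges locally uniformly on $K\setminus B$ to a function with values in $[0,1]$. Choose an extension $f_A\in C(K)$ of this function. For the tails $A_n:=\{m\in\N:m>n\}$ we choose $f_{A_n}:=(1-u)^n$.

Fix $g\in C(K)$ and define $\nu:\mathcal{P}(\N)\to X$ by $\nu(A):=Q(gf_A)$. If $w\in W$, then $B$ is $|Q^*w|$-null, so dominated convergence yields
$$
	w(\nu(A))=\sum_{n\in A}\int_K gf_n\,d(Q^*w)\quad\text{for all $A\sub\N$},
$$
with an absolutely convergent series. Thus $w\circ\nu$ is countably additive. By the OT property so is $\nu$, whence $\nu(A_n)\to0$. For every $x^*\in X^*$ we obtain
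$$
	\int_Bg\,d(Q^*x^*)=\lim_n\int_Kg\,(1-u)^n\,d(Q^*x^*)=\lim_nx^*(\nu(A_n))=0.
$$
As $g$ is arbitrary, the restriction of $Q^*x^*$ to $B$ vanishes.
\end{proof}

\begin{corollary}\label{corollary:ellinfty}
$r(\ell_\infty(\kappa))=\kappa^\omega$ for every infinite cardinal $\kappa$.
\end{corollary}
\begin{proof}
By \eqref{eqn:upper}, it is enough to show that any OT set $W\sub C(\beta\kappa)^*$ has at least $\kappa^\omega$ elements. The branches of the tree $\kappa^{<\omega}$ give an almost disjoint family of $\kappa^\omega$ countably infinite sets $A\sub\kappa$. The sets $\overline{A}\setminus A$ are pairwise disjoint non-empty zero sets of $\beta\kappa$. By Lemma~\ref{lemma:null}, applied to the identity, each of them has positive $|w|$-measure for some $w\in W$. A given $w$ can serve for only countably many of them.
\end{proof}

The second ingredient is the heart of the proof. For a non-empty set $R\sub B_{X^*}$ and a bounded sequence $\mathbf{x}=(x_n)$ in $X$, write
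$$
	p_R(\mathbf{x}):=\sup_{x^*\in R}\limsup_n|x^*(x_n)|
	\quad\text{and}\quad p(\mathbf{x}):=p_{B_{X^*}}(\mathbf{x}).
$$
Passing to a subsequence or to forward convex combinations does not increase $p_R$.

\begin{proposition}\label{proposition:key}
Let $K$ be a compact Hausdorff space and let $P:C(K)\to X$ be a projection onto a subspace $X\neq\{0\}$. Let $\lambda$ be an infinite cardinal and let $\Delta\sub P(K)$ satisfy $|\Delta|\leq\lambda$. Suppose that
\begin{enumerate}
\item[($\ast$)] every Baire set which is $\mu$-null for all $\mu\in\Delta$ is $|P^*x^*|$-null for all $x^*\in X^*$.
\end{enumerate}
Then there is $R\sub B_{X^*}$ with $|R|\leq\lambda$ such that
\begin{equation}\label{eqn:Simons}
	p(\mathbf{x})\leq\|P\|^2\,p_R(\mathbf{x})\quad\text{for every bounded sequence $\mathbf{x}$ in $X$}.
\end{equation}
In particular, $r(X)\leq\lambda$ and $e(X)\leq\lambda$.
\end{proposition}
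\begin{proof}
A set $R$ satisfying \eqref{eqn:Simons} is a Rainwater set, and constant sequences show that it is norming. This gives the last assertion. Put $C:=\|P\|$ and suppose that there is no such $R$ of cardinality at most $\lambda$.

{\em Step 1.} By recursion on $\alpha<\lambda^+$ we choose a bounded sequence $(x_n^\alpha)_n$ in $X$, a rational $\theta_\alpha>1$ and $\mu_\alpha\in\Delta$. Let $\mathcal{A}_\alpha$ be the algebra on $K$ generated by the sets $\{x_n^\beta>q\}$ with $\beta<\alpha$, $n\in\N$ and $q\in\mathbb{Q}$; note that $|\mathcal{A}_\alpha|\leq\lambda$. We require
\begin{equation}\label{eqn:small}
	\limsup_n\left|\int_Bx_n^\alpha\,d\mu\right|\leq\mu(B)
	\quad\text{for all $B\in\mathcal{A}_\alpha$ and $\mu\in\Delta$},
\end{equation}
and
\begin{equation}\label{eqn:large}
	\mu_\alpha(Z_\alpha)>0,\quad\text{where }
	Z_\alpha:=\Big\{t\in K:\,\liminf_nx_n^\alpha(t)\geq\theta_\alpha C\Big\}.
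\end{equation}

At stage $\alpha$, let $R\sub B_{X^*}$ consist of the functionals $x\mapsto\mu(B)^{-1}\int_Bx\,d\mu$, where $\mu\in\Delta$, $B\in\mathcal{A}_\alpha$ and $\mu(B)>0$. Since $|R|\leq\lambda$, inequality \eqref{eqn:Simons} fails. After scaling, we get a bounded sequence $\mathbf{x}=(x_n)$ with $p_R(\mathbf{x})\leq1$ and $p(\mathbf{x})>C^2$. Passing to a subsequence, we find $x^*\in B_{X^*}$ and a rational $\theta_\alpha>1$ such that $x^*(x_n)\geq\theta_\alpha C^2$ for all $n$. Passing to forward convex combinations, we may also assume that $(x_n)$ converges $|P^*x^*|$-a.e. to a function $g$. Then $\int g\,d(P^*x^*)\geq\theta_\alpha C^2$ and $\|P^*x^*\|\leq C$, so $|g|\geq\theta_\alpha C$ on a set of positive $|P^*x^*|$-measure. Therefore, if $(x_n^\alpha)_n$ is a suitable one of the sequences $\mathbf{x}$ and $-\mathbf{x}$, the Baire set $Z_\alpha$ is not $|P^*x^*|$-null. Now ($\ast$) provides $\mu_\alpha$ as in \eqref{eqn:large}, and \eqref{eqn:small} holds because $p_R(\mathbf{x})\leq1$.

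{\em Step 2.} Take $m_\alpha\in\N$ with $\sup_n\|x_n^\alpha\|\leq m_\alpha$ and $\mu_\alpha(Z_\alpha)\geq1/m_\alpha$. There are at most $\lambda$ triples $(\theta_\alpha,\mu_\alpha,m_\alpha)$, so one of them, say $(\theta,\mu',m)$, occurs along a sequence $\alpha_1<\alpha_2<\cdots$. Since $\mu'(Z_{\alpha_k})\geq1/m$ for all $k$, some point $t\in K$ lies in infinitely many of the sets $Z_{\alpha_k}$. We may assume that it lies in all of them.

Let $\xi:=P^*(\delta_t|_X)$. Then $\|\xi\|\leq C$ and $\int x\,d\xi=x(t)$ for all $x\in X$. For each $k$, choose forward convex combinations $(y_n^k)_n$ of $(x_n^{\alpha_k})_n$ which converge $|\xi|$-a.e. The Baire set
$$
	G:=\Big\{s\in K:\,g_k(s):=\lim_ny_n^k(s)\text{ exists for every $k\in\N$}\Big\}
$$
has $|\xi|$-null complement. As $t\in Z_{\alpha_k}$, we have
\begin{equation}\label{eqn:gk}
	\int_Gg_k\,d\xi=\lim_ny_n^k(t)\geq\theta C\quad\text{for all $k\in\N$}.
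\end{equation}

{\em Step 3.} Put $\sigma_N:=\frac1N\sum_{k=1}^Ng_k$ on $G$. We claim that the Baire set
$$
	H:=\Big\{s\in G:\,\limsup_N|\sigma_N(s)|>1\Big\}
$$
is $\mu$-null for every $\mu\in\Delta$.

Fix $\mu\in\Delta$. Let $\mathcal{F}_k$ be the $\sigma$-algebra generated by the functions $x_n^{\alpha_j}$ with $j\leq k$ and $n\in\N$, and let $\mathcal{F}_0:=\{\emptyset,K\}$. Let $h_k$ be the weak limit in $L_2(\mu)$ of some subsequence of $(y_n^k)_n$. We may take $h_k$ to be $\mathcal{F}_k$-measurable with $|h_k|\leq m$. By dominated convergence, $h_k=g_k$ $\mu$-a.e. on $G$. From \eqref{eqn:small} we get $|\int_Bh_k\,d\mu|\leq\mu(B)$ for all $B\in\mathcal{A}_{\alpha_k}$. By the monotone class theorem, this persists on the $\sigma$-algebra generated by $\mathcal{A}_{\alpha_k}$, which contains $\mathcal{F}_{k-1}$. Hence
$$
	|\mathbb{E}_\mu(h_k\mid\mathcal{F}_{k-1})|\leq1\quad\text{$\mu$-a.e.}
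$$
The functions $h_k-\mathbb{E}_\mu(h_k\mid\mathcal{F}_{k-1})$ form a uniformly bounded martingale difference sequence, so their Ces\`{a}ro means tend to $0$ $\mu$-a.e., by the strong law of large numbers for martingales. Thus $\limsup_N|\frac1N\sum_{k=1}^Nh_k|\leq1$ $\mu$-a.e., and the claim follows.

By ($\ast$) we have $|\xi|(H)=0$. Since $|\sigma_N|\leq m$, inequality \eqref{eqn:gk} and Fatou's lemma give
$$
	\theta C\leq\limsup_N\int_G|\sigma_N|\,d|\xi|\leq\int_G\limsup_N|\sigma_N|\,d|\xi|\leq\|\xi\|\leq C.
$$
This contradicts $\theta>1$.
\end{proof}

The third ingredient produces $\ell_1$-bases. It is a variant of Rosenthal's results on relatively disjoint families \cite{ros-studia} (cf. \cite[Lemma~3.17]{ors}); we give a proof because we need vectors from a prescribed set, as well as cardinals of countable cofinality. Let $L$ be the $\ell_1$-sum of a family $\{L_1(\mu_i):i\in I\}$, where the $\mu_i$ are probabilities. For $D\sub I$, let $\pi_D$ be the canonical projection of $L$ onto the coordinates in $D$. For $v\in L$, let $\supp(v)$ be the countable set of indices at which $v$ is non-zero.

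\begin{lemma}\label{lemma:l1}
Let $V\sub L$ and suppose that $\lambda:=|\bigcup_{v\in V}\supp(v)|$ is uncountable.
\begin{enumerate}
\item[(i)] If $\tau\leq\lambda$ and $\cf(\tau)>\omega$, then $V$ contains a complemented $\ell_1(\tau)$-basis.
\item[(ii)] ${\rm span}(V)$ contains a complemented $\ell_1(\lambda)$-basis.
\end{enumerate}
\end{lemma}
\begin{proof}
A bounded family $(v_\alpha)_{\alpha\in T}$ in $L$ is a complemented $\ell_1(|T|)$-basis as soon as there are $\delta>0$ and pairwise disjoint sets $D_\alpha\sub I$ with
\begin{equation}\label{eqn:disjoint}
	\|\pi_{D_\alpha}v_\alpha\|\geq2\delta
	\quad\text{and}\quad
	\sum_{\beta\neq\alpha}\|\pi_{D_\beta}v_\alpha\|\leq\delta
	\quad\text{for all $\alpha\in T$}.
\end{equation}
Indeed, take $\phi_\alpha\in B_{L^*}$ with $\phi_\alpha(\pi_{D_\alpha}v_\alpha)=\|\pi_{D_\alpha}v_\alpha\|$. Define $S:\ell_1(T)\to L$ by $S(e_\alpha):=v_\alpha$, and $U:L\to\ell_1(T)$ by $U(v):=(\phi_\alpha(\pi_{D_\alpha}v))_{\alpha\in T}$. Then $US$ is within $\delta$ of a diagonal operator whose entries are at least $2\delta$, so it is invertible. Hence $S$ is an isomorphic embedding and $S(US)^{-1}U$ is a projection onto its range.

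(i) Take $\tau$ distinct indices $i$ together with vectors $v_i\in V$ such that $i\in\supp(v_i)$. Since $\cf(\tau)>\omega$, there is $m\in\N$ such that $\tau$ of these indices satisfy $\|v_i\|\leq m$ and $\|\pi_{\{i\}}v_i\|\geq2/m$. For each of them, choose a finite set $F_i\sub I$ with $\|\pi_{I\setminus F_i}v_i\|\leq1/m$. If $T$ is given by Theorem~\ref{theorem:Hajnal}, then $(v_i)_{i\in T}$ satisfies \eqref{eqn:disjoint} with $D_i=\{i\}$ and $\delta=1/m$.

(ii) We claim that for every $J\sub I$ with $|J|<\lambda$ there is $v\in{\rm span}(V)$ with $\|v\|=1$ and $\|\pi_Jv\|\leq1/3$. Let $\tau:=\max\{|J|,\omega\}^+\leq\lambda$. By (i), there are $c>0$ and $(z_\alpha)_{\alpha<\tau}$ in $V$ such that $\|\sum a_\alpha z_\alpha\|\geq c\sum|a_\alpha|$ for all finitely supported scalars. For each $\alpha$, choose $u_\alpha\in L$ with $\|\pi_Jz_\alpha-u_\alpha\|\leq c/6$ whose support is a finite subset of $J$ and whose coordinates are bounded functions. Infinitely many of these, say $u_{\alpha_1},u_{\alpha_2},\dots$, have the same support $F$ and have their coordinates bounded by the same $m\in\N$. Comparing with the norms of $L_2(\mu_i)$, $i\in F$, we see that the average of $\|\sum_{k=1}^N\varepsilon_ku_{\alpha_k}\|$ over all signs $\varepsilon_k=\pm1$ is at most $|F|m\sqrt{N}$. For large $N$ and suitable signs, $z:=\sum_{k=1}^N\varepsilon_kz_{\alpha_k}$ therefore satisfies
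$$
	\|\pi_Jz\|\leq\frac{cN}{6}+|F|m\sqrt{N}\leq\frac{cN}{3}\leq\frac{\|z\|}{3}.
$$
This proves the claim.

Now choose recursively norm one vectors $v_\alpha\in{\rm span}(V)$, $\alpha<\lambda$, with $\|\pi_{J_\alpha}v_\alpha\|\leq1/3$, where $J_\alpha:=\bigcup_{\beta<\alpha}\supp(v_\beta)$. Then \eqref{eqn:disjoint} holds with $D_\alpha=\supp(v_\alpha)\setminus J_\alpha$ and $\delta=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We regard $X$ as a subspace of $\ell_\infty(\Gamma)=C(K)$, where $K=\beta\Gamma$, and fix a projection $P:C(K)\to X$. Note that $P^*:X^*\to C(K)^*$ is an isomorphic embedding. By Theorem~\ref{theorem:Rosenthal}(ii) and Corollary~\ref{corollary:ellinfty}, we have $r(X)\geq r(\ell_\infty)=\cc$. Write $C(K)^*$ as the $\ell_1$-sum of a family $\{L_1(\mu_i):i\in I\}$, as in Subsection~\ref{subsection:CK}.

Let $W\sub X^*$ be an OT set and put
$$
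	\Delta:=\{\mu_i:\,i\in\supp(P^*w)\text{ for some $w\in W$}\}.
$$
A Baire set which is null for all $\mu\in\Delta$ is $|P^*w|$-null for all $w\in W$. So ($\ast$) holds by Lemma~\ref{lemma:null}, and Proposition~\ref{proposition:key} applies with $\lambda=\max\{|\Delta|,\omega\}$. Since $r(X)\geq\cc$, it follows that $\Delta$ is uncountable. As supports are countable, we conclude that
\begin{equation}\label{eqn:Delta}
	\max\{r(X),e(X)\}\leq|\Delta|\leq|W|.
\end{equation}

(i) By \eqref{eqn:Delta}, every OT set has at least $r(X)$ elements. A Rainwater set of cardinality $r(X)$ is an OT set, and \eqref{eqn:Delta} applied to it gives $e(X)\leq r(X)$. The remaining inequality is \eqref{eqn:upper}.

(iii) Apply Lemma~\ref{lemma:l1}(ii) to $V=P^*(W)$ and use \eqref{eqn:Delta}.

(ii) For (c)$\impli$(b), apply Lemma~\ref{lemma:l1}(i) to $V=P^*(W)$, with $\tau^+$ in place of $\tau$ if $\tau<r(X)$. The implication (b)$\impli$(a) is trivial. For (a)$\impli$(c), let $R\sub B_{X^*}$ be a Rainwater set of cardinality $r(X)$. Applying (a) to $R$ gives $\tau\leq r(X)$. Suppose that $\tau=r(X)$ and $\cf(\tau)=\omega$, and write $R=\bigcup_{k\in\N}R_k$ with $|R_k|<\tau$. Then $\bigcup_{k\in\N}\frac1kR_k$ is again a Rainwater set. Each of its subsets which is bounded away from $0$ has cardinality less than $\tau$, contrary to (a).
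\end{proof}

\begin{remark}\label{remark:general}
We have only used that $X$ contains a copy of $\ell_\infty$ and is the range of a projection $P$ on $C(K)$ for some compact $F$-space $K$. So Theorem~\ref{theorem:main} holds for all such spaces, including $\ell_\infty/c_0$. Moreover, taking for $W$ a Rainwater set of cardinality $r(X)$, the proof yields a set $R\sub B_{X^*}$ with $|R|=r(X)$ satisfying \eqref{eqn:Simons}.

It is not enough that $X$ contains $\ell_\infty$. If $X=\ell_\infty\oplus\ell_2(\cc^+)$, then $r(X)\geq\cc^+$. However, the union of $\ell_2(\cc^+)^*$ and a Rainwater set for $\ell_\infty$ of cardinality $\cc$ is an OT set with no $\ell_1(\cc^+)$-basis.
\end{remark}

Theorem~\ref{theorem:main} and Corollary~\ref{corollary:ellinfty} give the following explicit statements.

\begin{corollary}\label{corollary:explicit}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
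\item[(i)] Every OT subset of $\ell_\infty(\kappa)^*$ contains a complemented $\ell_1(\kappa^\omega)$-basis, and $\kappa^\omega$ cannot be replaced by a larger cardinal.
\item[(ii)] If an injective space admits an OT set containing no $\ell_1(\kappa^+)$-basis, then it is isomorphic to a subspace of $\ell_\infty(\kappa)$. The converse holds if $\kappa^\omega=\kappa$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $\kappa$ be infinite and let $\mu$ be a finite measure with $\dens(L_1(\mu))>2^\kappa$. The injective space $L_\infty(\mu)$ has more than $|\ell_\infty(\kappa)|=2^\kappa$ elements, so each of its OT sets contains an $\ell_1(\kappa^+)$-basis. Yet $L_\infty(\mu)$ has no subspace isomorphic to $\ell_\infty(\omega_1)$, because its weakly compact subsets are separable \cite{ros-acta}.
\end{example}

For solid sets there is a simple criterion, which contrasts with Example~\ref{example:notRainwater}. Recall that $W\sub C(K)^*$ is {\em solid} if $v\in W$ whenever $|v|\leq|w|$ for some $w\in W$.

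\begin{corollary}
Let $K$ be a compact $F$-space. For a solid set $W\sub C(K)^*$, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ has the OT property.
\item[(ii)] For every non-empty zero set $Z\sub K$ there is $w\in W$ with $|w|(Z)>0$.
\item[(iii)] $\{w/\|w\|:w\in W\setminus\{0\}\}$ is a James boundary.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lemma:null} gives (i)$\impli$(ii), and Subsection~\ref{subsection:Rainwater} gives (iii)$\impli$(i). Assume (ii) and let $x\in C(K)$. Pick $t\in K$ with $|x(t)|=\|x\|$, put $Z:=\{s\in K:x(s)=x(t)\}$ and take $w\in W$ with $|w|(Z)>0$. Both measures $\pm|w|(\,\cdot\,\cap Z)$ belong to $W$ and, once normalized, one of them takes the value $\|x\|$ at $x$.
\end{proof}

\subsection{The value of $r(X)$}

Corollary~\ref{corollary:explicit} suggests that $r(X)=e(X)^\omega$ for every infinite-dimensional injective space. When this equality holds, the cardinals in Theorem~\ref{theorem:main}(ii) are just those $\tau\leq e(X)^\omega$. Its general validity turns out to be undecidable.

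\begin{theorem}\label{theorem:value}
\mbox{}
\begin{enumerate}
\item[(i)] Let $X$ be an infinite-dimensional injective Banach space. If $e(X)<\cc^{+\omega}$, or if GCH holds, then $r(X)=e(X)^\omega$.
\item[(ii)] It is relatively consistent with ZFC that $\cc=\aleph_1$ and that some extremally disconnected compact space $K$ satisfies $r(C(K))=e(C(K))=\aleph_\omega$.
\end{enumerate}
\end{theorem}

The space $C(K)$ in (ii) is injective \cite[Section~4.3]{alb-kal}, and $\aleph_\omega<\aleph_\omega^\omega$. So the formula can fail at the first cardinal not covered by (i), and the cofinality condition in Theorem~\ref{theorem:main}(ii) cannot be omitted.

We need two lemmas. The first is in the spirit of a theorem of Argyros \cite{arg}, by which $\dens(X)^\omega=\dens(X)$ for infinite-dimensional injective spaces under GCH.

\begin{lemma}\label{lemma:stronglimit}
If $X$ is injective, then $r(X)$ is not an uncountable strong limit cardinal of countable cofinality.
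\end{lemma}
\begin{proof}
Suppose that $\lambda:=r(X)$ is such a cardinal. Take a Rainwater set which is an increasing union $\bigcup_nR_n$ with $|R_n|<\lambda$, and put $X_n:=\bigcap_{x^*\in R_n}\ker x^*$. Every sequence $(x_n)$ with $x_n\in B_{X_n}$ is weakly null. Hence $\|x^*|_{X_n}\|\to0$ for each $x^*\in X^*$, that is, $\bigcup_nX_n^\perp$ is norm-dense in $X^*$. Since $\lambda$ is a strong limit, $|X/X_n|\leq\cc^{|R_n|}<\lambda$, and so $|X_n^\perp|<\lambda$. It follows that $\dens(X)\leq\dens(X^*)\leq\lambda$. Thus there is an increasing sequence of subspaces $Y_n\sub X$ with dense union and $\dens(Y_n)<\lambda$.

We have $\dens(X_n)=\lambda$ for each $n$. Otherwise $e(X)\leq\dens(X)<\lambda$, and \eqref{eqn:upper} would give $r(X)<\lambda$. By Riesz's lemma, $B_{X_n}$ contains $\lambda$ points at mutual distances greater than $1/2$. One of them, say $x_n$, satisfies ${\rm dist}(x_n,Y_n)\geq1/4$. Choose $x_n^*\in B_{X^*}\cap Y_n^\perp$ with $x_n^*(x_n)\geq1/4$. The sequence $(x_n^*)$ is $w^*$-null, hence weakly null. As $(x_n)$ is weakly null too, this contradicts the Dunford-Pettis property.
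\end{proof}

For part (ii) we transfer to $\omega_1$ the familiar way of building $\sigma$-$k$-linked Boolean algebras which are not $\sigma$-$(k+1)$-linked (cf. \cite{bel}). Let $k\geq2$. A {\em fan} in $\{0,\dots,k\}^{\omega_1}$ is a set of $k+1$ functions which, for some $\beta<\omega_1$, agree below $\beta$ and take pairwise distinct values at $\beta$. We say that the fan {\em splits} at $\beta$.

\begin{lemma}\label{lemma:forcing}
It is relatively consistent with ZFC that $\cc=\aleph_1$ and that for each $k\geq2$ there is a set $S_k\sub\{0,\dots,k\}^{\omega_1}$ of cardinality $\aleph_k$, all of whose subsets of cardinality $\aleph_2$ contain a fan.
\end{lemma}
\begin{proof}
Over a model of GCH, force with the countable partial functions from $\omega_\omega\times\omega_1$ to $\omega$. This forcing is $\sigma$-closed and has the $\aleph_2$-chain condition, so it preserves cardinals and $\cc=\aleph_1$ \cite[Chapter~VII, \S6]{kun}. Let $f$ be the generic function. Given $k$, put $s_\gamma:=\min\{f(\gamma,\cdot),k\}$ and $S_k:=\{s_\gamma:\gamma<\omega_k\}$. By genericity, the $s_\gamma$ are pairwise distinct.

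Suppose that a condition $q$ forces $\dot{A}$ to be a subset of $\omega_k$ of cardinality $\aleph_2$. For $\aleph_2$ many $\gamma$ there is $q_\gamma\leq q$ forcing $\gamma\in\dot{A}$. We may assume that $q_\gamma$ has domain $D_\gamma\times\beta_\gamma$, with $\gamma\in D_\gamma$ and $\beta_\gamma<\omega_1$. By $\cc=\aleph_1$ and the $\Delta$-system lemma, there are distinct $\gamma_0,\dots,\gamma_k$ for which the conditions $q_{\gamma_j}$ are pairwise compatible, the ordinals $\beta_{\gamma_j}$ have a common value $\beta$, and the functions $q_{\gamma_j}(\gamma_j,\cdot)$ coincide. Extend $\bigcup_jq_{\gamma_j}$ by assigning the value $j$ to $(\gamma_j,\beta)$. The resulting condition forces $\{s_\gamma:\gamma\in\dot{A}\}$ to contain a fan.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:value}]
(i) Let $\kappa:=e(X)$, so that $\max\{\cc,\kappa\}\leq r(X)\leq\kappa^\omega$. The two bounds agree if $\kappa<\cc^{+\omega}$. Under GCH they also agree if $\cf(\kappa)>\omega$. In the remaining case of GCH, $\kappa$ is an uncountable strong limit cardinal of countable cofinality, and Lemma~\ref{lemma:stronglimit} gives $r(X)\geq\kappa^+=\kappa^\omega$.

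(ii) Assume the statement of Lemma~\ref{lemma:forcing}. For $k\geq2$, let $L_k\sub\{0,1\}^{S_k}$ be the compact space of all subsets of $S_k$ which contain no fan. Let $L$ be the topological sum of the spaces $L_k$, and let $K$ be the Stone space of the complete Boolean algebra of regular open subsets of $L$. Write $\widehat{U}$ for the clopen subset of $K$ corresponding to $U$, and put
$$
	K_k:=\widehat{L_k},\qquad K_\infty:=K\setminus\bigcup_{k\geq2}K_k.
$$
By compactness, $\widehat{U}$ meets $K_\infty$ if and only if $U$ meets infinitely many $L_k$.

A base of $L_k$ is formed by the non-empty clopen sets
$$
	[F,G]:=\{A\in L_k:\,F\sub A,\ A\cap G=\emptyset\},
$$
where $F,G\sub S_k$ are finite and disjoint, and $F$ contains no fan. In particular, $\dens(K_k)\leq\aleph_k$. Let $F|\beta:=\{s|_\beta:s\in F\}$. We say that $[F,G]$ has {\em type} $(\beta,F|\beta,G|\beta)$ if $\beta<\omega_1$ and the map $s\mapsto s|_\beta$ is one-to-one on $F\cup G$. Every basic set has a type, and there are $\aleph_1$ types because $\cc=\aleph_1$.

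{\em Claim 1. Any $k$ basic subsets $[F_1,G_1],\dots,[F_k,G_k]$ of $L_k$ with a common type have a common point.}
Let $\beta$ be the first entry of the type and let $F:=\bigcup_jF_j$. Since $F|\beta=F_j|\beta$ is disjoint from $G_j|\beta$, the set $F$ misses every $G_j$. A fan in $F$ splitting below $\beta$ would give a fan in $F_1$, because $F|\beta=F_1|\beta$. A fan in $F$ splitting at or above $\beta$ would consist of $k+1$ functions with the same restriction to $\beta$, but each $F_j$ contains at most one of them. So $F$ is the required point.

{\em Claim 2. $\dens(K_\infty)\leq\aleph_1$.}
Let $M\sub\{2,3,\dots\}$ be infinite and, for each $k\in M$, let $t_k$ be a type of some basic subset of $L_k$. There are $\aleph_1^\omega=\aleph_1$ such choices. Fix one, and consider all the sets $U=\bigcup_{k\in M}U_k$, where $U_k\sub L_k$ is basic of type $t_k$. By Claim~1, the intersection of finitely many of them meets $L_k$ for all large $k\in M$. By compactness, we can select a point of $K_\infty$ lying in all the corresponding sets $\widehat{U}$. Any regular open set meeting infinitely many $L_k$ contains a set $U$ of this form for some choice of $M$ and $(t_k)$. Hence the selected points are dense in $K_\infty$.

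By \eqref{eqn:upper}, $C(K_k)$ and $C(K_\infty)$ have Rainwater sets of cardinality at most $\aleph_k^\omega=\aleph_k$ and $\aleph_1$, respectively. Regard their elements as measures on $K$. A bounded sequence in $C(K)$ which tends to $0$ on all of them tends to $0$ pointwise on $K$, and so weakly. Thus $r(C(K))\leq\aleph_\omega$.

Suppose that $r(C(K))<\aleph_k$ for some $k\geq2$. By Remark~\ref{remark:general}, with $P$ the identity, there is $R\sub B_{C(K)^*}$ such that $|R|<\aleph_k$ and $\|x\|=\sup_{\rho\in R}|\rho(x)|$ for all $x\in C(K)$. For $s\in S_k$, let $U_s:=[\{s\},\emptyset]$ and choose $\rho_s\in R$ with $|\rho_s|(\widehat{U_s})>k/(k+1)$. Some $\rho$ is chosen for $\aleph_k$ many $s$, hence for all members of a fan $\{s_0,\dots,s_k\}$. The sets $\widehat{U_{s_j}}$ have empty intersection, so
$$
	k<\sum_{j=0}^k|\rho|(\widehat{U_{s_j}})\leq k\|\rho\|\leq k,
$$
which is absurd. Therefore $r(C(K))=\aleph_\omega$. Finally, Theorem~\ref{theorem:main}(i) gives $e(C(K))\leq\aleph_\omega\leq e(C(K))^\omega$. Since $\aleph_k^\omega<\aleph_\omega$ for all $k$, we get $e(C(K))=\aleph_\omega$.
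\end{proof}

\section{$L_1$ spaces of vector measures and positively norming sets}\label{section:L1}

Let $E$ be a Banach lattice. A set $B$ of positive elements of $B_{E^*}$ is {\em positively norming} if, for some $c>0$, we have $\|x\|\leq c\sup_{\varphi\in B}\varphi(|x|)$ for all $x\in E$. According to \cite[Theorem~4.6]{ors}, an order continuous $E$ with a countable positively norming set is separable provided that $E^*$ is order continuous. The latter condition means that no sublattice of $E$ is lattice-isomorphic to $\ell_1$. It is in fact enough, and of course necessary, to exclude two non-separable sublattices. Below, $\{0,1\}^\Gamma$ carries its usual product probability.

\begin{theorem}\label{theorem:lattice}
Let $\kappa$ be a regular uncountable cardinal and let $E$ be an order continuous Banach lattice having a positively norming set of cardinality less than $\kappa$. Then $\dens(E)\geq\kappa$ if and only if $E$ has a sublattice which is lattice-isomorphic to $\ell_1(\kappa)$ or to $L_1(\{0,1\}^\kappa)$. If $E$ has a weak order unit, then $\ell_1(\kappa)$ can be omitted.
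\end{theorem}

We use the independence argument of \cite[Lemma~4.8]{ors}, applied to a whole $\sigma$-algebra instead of a disjoint sequence. A related argument appears in \cite{rod-c0}.

\begin{proof}
Both model spaces have density character $\kappa$, which gives one implication. Suppose that $\dens(E)\geq\kappa$ and let $B$ be positively norming with constant $c$ and $|B|<\kappa$. By \cite[Proposition~1.a.9]{lin-tza}, $E$ is an unconditional sum of pairwise disjoint closed ideals $E_i$, $i\in I$, each with a weak order unit $u_i$ of norm one. If $E$ has a weak order unit, we take a single ideal.

Assume first that $|I|\geq\kappa$. Since $\kappa$ is regular, there are $\varphi\in B$ and $J\sub I$ with $|J|=\kappa$ such that $\varphi(u_i)\geq1/(2c)$ for all $i\in J$. For finitely supported scalars,
$$
	\Big\|\sum_{i\in J}a_iu_i\Big\|\geq\varphi\Big(\sum_{i\in J}|a_i|u_i\Big)\geq\frac{1}{2c}\sum_{i\in J}|a_i|.
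$$
So these vectors span a sublattice which is lattice-isomorphic to $\ell_1(\kappa)$.

Assume now that $|I|<\kappa$. Then $\dens(E_i)\geq\kappa$ for some $i$. By \cite[Theorem~1.b.14]{lin-tza}, we can view $E_i$ as a Banach function space over a probability space $(\Omega,\Sigma,\mu)$, on which each $\varphi\in B$ acts by integration against some $g_\varphi\in L_1(\mu)$. By order continuity, the simple functions are dense in $E_i$ and $\|\chi_A\|\to0$ as $\mu(A)\to0$. Hence $\dens(L_1(\mu))\geq\kappa$. By Maharam's theorem \cite[\S14]{lac}, and since $\cf(\kappa)>\omega$, there is $A\in\Sigma$ of positive measure such that the measure algebra of the normalized restriction $\mu_A$ is isomorphic to that of $\{0,1\}^\Gamma$, where $|\Gamma|\geq\kappa$.

Under this isomorphism each $g_\varphi|_A$ depends on countably many coordinates. As $|B|<\kappa$, some $\Gamma_0\sub\Gamma$ of cardinality $\kappa$ avoids all these coordinates. Let $\Sigma_0$ be the $\sigma$-algebra on $A$ corresponding to $\Gamma_0$. It is $\mu_A$-independent of every $g_\varphi|_A$. So, for each $\Sigma_0$-simple function $f$, extended by $0$ outside $A$,
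$$
	\varphi(|f|)=\varphi(\chi_A)\,\|f\|_{L_1(\mu_A)}\quad\text{for all $\varphi\in B$}.
$$
With $a:=\sup_{\varphi\in B}\varphi(\chi_A)>0$, we obtain $a\|f\|_{L_1(\mu_A)}\leq\|f\|_E\leq ca\|f\|_{L_1(\mu_A)}$. The closure in $E$ of the $\Sigma_0$-simple functions is therefore lattice-isomorphic to $L_1(\{0,1\}^\kappa)$.
\end{proof}

For $\nu\in{\rm ca}(\Sigma,X)$, the Banach lattice $L_1(\nu)$ of $\nu$-integrable functions is order continuous and has a weak order unit. It has a countable positively norming set when $X$ is separable \cite[Lemma~4.5]{ors}. The case $\kappa=\omega_1$ of Theorem~\ref{theorem:lattice} thus gives the exact form of \cite[Theorem~4.3]{ors}.

\begin{corollary}
Let $\nu$ be a countably additive measure on a $\sigma$-algebra with values in a separable Banach space. Then $L_1(\nu)$ is separable if and only if none of its sublattices is lattice-isomorphic to $L_1(\{0,1\}^{\omega_1})$. In particular, $L_1(\nu)$ is separable if it has no subspace isomorphic to $L_1[0,1]$.
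\end{corollary}

\end{document}
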